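\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\eps{\varepsilon}
\def\tO{\tilde{O}}
\def\poly{\mathrm{poly}}

\title{A Short Proof of the Tight $5/3$-Approximation\\ for Bichromatic Graph Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bichromatic Diameter of a graph whose vertices are partitioned into $S$ and $T$ is the largest distance from a vertex of $S$ to a vertex of $T$. Dalirrooyfard, Vassilevska Williams, Vyas and Wein showed how to $5/3$-approximate it in $\tO(m^{3/2})$ time in undirected weighted graphs with $m$ edges. They also showed that improving either the factor or the exponent would refute the Strong Exponential Time Hypothesis (SETH).

We give a short, self-contained proof of this theorem. Our algorithm searches one neighborhood, and its analysis inspects one vertex of one shortest path. The same algorithm and analysis give the known factors $3/2$ for undirected Diameter and $2$ for $ST$-Diameter. The lower bounds are proved from scratch, including the graph construction that the original proof imports.
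\end{abstract}

\section{Introduction}
The Diameter of a graph is the largest distance between two of its vertices. In the $ST$-Diameter problem, one vertex must come from a given set $S$ and the other from a given set $T$. Bichromatic Diameter is the case in which $S$ and $T$ partition the vertex set. Running Dijkstra's algorithm from every vertex solves all three problems, but it takes quadratic time even in sparse graphs.

Subquadratic approximation algorithms mostly follow a scheme of Aingworth et al.~\cite{ACIM} and Roditty and Vassilevska W.~\cite{RV}: search from a random sample, find the vertex farthest from the sample, and search from a small neighborhood of that vertex. Chechik et al.~\cite{CLRSTV} used edges in place of vertices to obtain a $3/2$-approximation for Diameter, with no additive error, in $\tO(m^{3/2})$ time.\footnote{$\tO$ suppresses polylogarithmic factors.} In the same time, Backurs et al.~\cite{BRSVW} obtained a $2$-approximation for $ST$-Diameter, and Dalirrooyfard et al.~\cite{DVVW} obtained a $5/3$-approximation for Bichromatic Diameter. Recently, Kirkpatrick et al.~\cite{KRQV} simplified and derandomized several algorithms for standard Diameter. We know of no later proof of the bichromatic result.

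The bichromatic algorithm of \cite{DVVW} is the most involved of the three. It has five steps and combines six estimates. It uses one ball for each color, with different radii. Its analysis marks two points on a shortest path, determines their colors by case analysis, and then finds an edge between them on which the color changes. This suggests a question:
\begin{center}
\emph{Can the factor $5/3$ be obtained as simply as the factor $3/2$?}
\end{center}

\subsection{Our Results}
We show that it can, and we reprove the main theorem of \cite{DVVW} in full.

\begin{theorem}[{\cite[Theorem 1.1]{DVVW}}]\label{thm:main}
Let $G=(V,E)$ be an undirected graph with nonnegative integer edge weights, let $S\subseteq V$ and $T=V\setminus S$, and let $D_{ST}$ be the largest distance between $S$ and $T$. In randomized $\tO(m^{3/2})$ time one can compute a value $D'$ that satisfies $3D_{ST}/5\le D'\le D_{ST}$ with high probability.

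Furthermore, SETH fails if, for some $\eps>0$, the problem has a $5/3$-approximation in $O(m^{3/2-\eps})$ time or a $(5/3-\eps)$-approximation in $O(m^{2-\eps})$ time.
\end{theorem}

The two parts follow from Theorems~\ref{thm:alg} and~\ref{thm:lb}. In our algorithm the approximation guarantee holds for every outcome of the sampling, which affects only the running time.

\paragraph*{The algorithm.}
Let $\sigma(v)$ and $\tau(v)$ be the vertices of $S$ and $T$ nearest to $v$. Passing to these vertices is an idea from \cite{BRSVW}. Choosing a vertex $w$ farthest from the \emph{image} of the sample under such a map appears in the Radius and Eccentricities algorithms of \cite{DVVW}.

Our contribution is to define the neighborhood of $w$ through the same map: we rank each vertex $v$ by $d(w,\sigma(v))$ instead of $d(w,v)$. This one neighborhood replaces both balls. We then consider the first vertex $v$ outside it on a shortest path from $w$ to an endpoint of the diameter. If the estimate $D'$ falls short by $\Delta$, then both pieces into which $v$ cuts the path have length at least $\Delta/2$. If $v\in S$, the first piece has length at least $\Delta$, and if $v\in T$, the second does. The whole path has length at most $D'$, which gives Table~\ref{tab}.

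\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Problem & Known about $v$ & Inequality & Approx.\\ \hline\hline
Diameter & in both $S$ and $T$ & $D'\ge\Delta+\Delta$ & $3/2$\\ \hline
Bichromatic Diameter & in $S$ or in $T$ & $D'\ge\Delta+\Delta/2$ & $5/3$\\ \hline
$ST$-Diameter & nothing & $D'\ge\Delta/2+\Delta/2$ & $2$\\ \hline
\end{tabular}
\caption{Three guarantees of one algorithm in undirected graphs, where $\Delta=D_{ST}-D'$.}\label{tab}
\end{table}

\paragraph*{The lower bounds.}
The reduction is not new. Up to notation and minor details, it is the layered graph of Backurs et al.~\cite{BRSVW} with the pendant paths used in \cite{DVVW}. The way its labels certify non-orthogonality is also made explicit by Dalirrooyfard, Li and Vassilevska W.~\cite{DLV}. The proof in \cite{DVVW} cites the properties of this graph. We describe it using words with two adjacent blanks, and verify it for all $k$ at once by comparing two positions.

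The Exponential Time Hypothesis, which SETH implies, has recently been reported false~\cite{OAI,SH}. That would make the second part of Theorem~\ref{thm:main} true for a trivial reason. We do not use this. We give an unconditional reduction from Orthogonal Vectors in any dimension, and hence from CNF-SAT with clauses of any width.

\section{Preliminaries}
Graphs are undirected, with $n$ vertices and $m$ edges. We write $d(u,v)$ for distance and put $d(v,X)=\min_{x\in X}d(v,x)$. The sets $S$ and $T$ are nonempty, and $D_{ST}=\max_{s\in S,t\in T}d(s,t)$. A $\rho$-approximation returns a value in $[D_{ST}/\rho,D_{ST}]$. A disconnected graph has infinite Bichromatic Diameter and is easily recognized, so inputs are assumed connected, with $m\ge n-1\ge1$.

\subsection{Preliminaries for algorithms}
For each vertex $v$, fix a nearest vertex $\sigma(v)\in S$ and a nearest vertex $\tau(v)\in T$. Take $\sigma(v)=v$ if $v\in S$, and $\tau(v)=v$ if $v\in T$. Two multi-source runs of Dijkstra's algorithm compute both maps. For $s\in S$ we have $d(v,\sigma(v))\le d(v,s)$, and similarly for $T$. The triangle inequality therefore gives
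\begin{equation}\label{eq:proj}
d(s,\sigma(v))\le 2d(s,v)\quad\text{and}\quad d(\tau(v),t)\le 2d(v,t)
\qquad\text{for all } s\in S,\ t\in T,\ v\in V.
\end{equation}

\subsection{Preliminaries for lower bounds}
SETH~\cite{IP} says that there is no $\eta>0$ such that, for every fixed clause width, satisfiability of $\nu$-variable CNF formulas can be decided in randomized $O(2^{(1-\eta)\nu})$ time.

Fix $k\ge2$. An instance of $k$-Orthogonal Vectors ($k$-OV) consists of sets $W_1,\dots,W_k\subseteq\{0,1\}^\ell$, each of size at most $N$. A \emph{solution} is a tuple in $W_1\times\dots\times W_k$ whose vectors have no common $1$-coordinate.

We recall the reduction of Williams~\cite{Wil}. Given a CNF formula with $\nu$ variables and $\ell$ clauses, split the variables evenly into $k$ blocks. For each assignment to block $p$, put in $W_p$ the indicator vector of the clauses in which it makes no literal true. The instance has a solution exactly when the formula is satisfiable, and $N\le2^{\lceil\nu/k\rceil}$. So an $N^{k-\delta}\poly(\ell)$ time algorithm for $k$-OV, with $0<\delta\le1$, solves CNF-SAT in $2^{(1-\delta/k)\nu}\poly(\ell)$ time and refutes SETH.

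\subsection{Organization}
Section~\ref{sec:alg} contains the algorithm and Section~\ref{sec:lb} the lower bounds. They can be read independently.

\section{Algorithm for Undirected Bichromatic Diameter}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Fix $c>1$. There is an algorithm that, given an undirected graph with nonnegative edge weights and a partition $S,T$ of its vertices, always returns $D'$ with $3D_{ST}/5\le D'\le D_{ST}$. It runs in $\tO(m^{3/2})$ time with probability at least $1-n^{1-c}$.
\end{theorem}

Stopping the algorithm when it exceeds the time bound gives the first part of Theorem~\ref{thm:main}. Taking $c=\ln n$ costs one more logarithmic factor and makes the failure probability smaller than any inverse polynomial.

\begin{proof}
\textbf{(Algorithm):} Let $g=\lceil\sqrt m\,\rceil$.
\begin{enumerate}
\item Sample $\lceil cg\ln n\rceil$ edges independently and uniformly. Let
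\[A=\{\sigma(v): v\text{ is an endpoint of a sampled edge}\},\]
and let $w\in S$ maximize $d(w,A)$.
\item Call a vertex $v$ \emph{near} if $d(w,\sigma(v))<d(w,A)$. Let $F$ be the set of edges with at least one near endpoint, and let
\[B=\{\tau(v): v\text{ is an endpoint of an edge of }F\}.\]
\item Run Dijkstra's algorithm from each vertex of $A\cup\{w\}\cup B$. Return the largest distance $D'$ found between a vertex of $S$ and a vertex of $T$.
\end{enumerate}

\textbf{(Analysis of the running time):}
The algorithm makes $O(|A|+|F|)$ runs of Dijkstra's algorithm, so it suffices to bound $|F|$. For each $s\in S$, fix an order of the edges $uv$ by nondecreasing key $\min\{d(s,\sigma(u)),d(s,\sigma(v))\}$. These orders do not depend on the sample. The sample misses the first $g$ edges of a given order with probability at most $(1-g/m)^{cg\ln n}\le n^{-c}$. So with probability at least $1-n^{1-c}$, it meets the first $g$ edges of every order. In the order of $w$, the edges of $F$ have keys below $d(w,A)$, and the sampled edges have keys at least $d(w,A)$. Hence $|F|<g$.

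\medskip
\textbf{(Analysis of the estimate):}
Let $s^*\in S$ and $t^*\in T$ satisfy $d(s^*,t^*)=D_{ST}$, and put $\Delta=D_{ST}-D'$. Clearly $\Delta\ge0$, and we may assume $\Delta>0$. Step 3 ensures $d(a,t^*)\le D'$ for all $a\in A$ and $d(s^*,b)\le D'$ for all $b\in B$. By the choice of $w$ and the triangle inequality,
\begin{equation}\label{eq:far}
d(w,A)\ge d(s^*,A)\ge\Delta
\qquad\text{and}\qquad
d(b,t^*)\ge\Delta\ \text{ for all }b\in B.
\end{equation}
Thus $w=\sigma(w)$ is near. The vertex $t^*=\tau(t^*)$ is not near, since otherwise any edge at $t^*$ would put it in $B$, contrary to \eqref{eq:far}.

Let $v$ be the first vertex that is not near on a shortest path from $w$ to $t^*$. Its predecessor is near, so $\tau(v)\in B$. Now \eqref{eq:far} gives
\[
d(w,\sigma(v))\ge\Delta\qquad\text{and}\qquad d(\tau(v),t^*)\ge\Delta .
\]
By \eqref{eq:proj}, both $d(w,v)$ and $d(v,t^*)$ are at least $\Delta/2$. One of them is at least $\Delta$, because $v=\sigma(v)$ or $v=\tau(v)$. Since we searched from $w$,
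\[
D'\ge d(w,t^*)=d(w,v)+d(v,t^*)\ge\tfrac32\Delta=\tfrac32(D_{ST}-D'),
\]
that is, $D'\ge3D_{ST}/5$.
\end{proof}

The partition was used only to conclude that $v=\sigma(v)$ or $v=\tau(v)$. For arbitrary $S$ and $T$ we still get $D'\ge\Delta$, and for $S=T=V$ we get $D'\ge2\Delta$. These are the other two rows of Table~\ref{tab}.

\section{Conditional Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Fix $k\ge2$ and $\eps>0$. Suppose that Bichromatic Diameter at most $2k-1$ can be distinguished from Bichromatic Diameter at least $4k-3$ in $O(m^{k/(k-1)-\eps})$ time in connected unweighted undirected graphs. Then $k$-OV can be solved in $N^{k-\delta}\poly(\ell)$ time for $\delta=\min\{1,(k-1)\eps\}$, and SETH is false.
\end{theorem}

For $k=2$ the gap is $3$ versus $5$, which a $(5/3-\eps)$-approximation detects, and the exponent is $2-\eps$. For $k=3$ the gap is $5$ versus $9$, which a $5/3$-approximation detects, and the exponent is $3/2-\eps$. This gives the second part of Theorem~\ref{thm:main}.

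To prove Theorem~\ref{thm:lb}, build the graph of the next lemma. If it is disconnected, then $D_{ST}=\infty$ and the instance has a solution. Otherwise, run the assumed algorithm on it.

\begin{lemma}
Fix $k\ge2$. From a $k$-OV instance one can build, in $O(N^{k-1}\ell^{k-1})$ time, an unweighted undirected graph $G$ with $O(N^{k-1}\ell^{k-1})$ vertices and edges, and a partition $S,T$ of its vertices, such that:
\begin{enumerate}
\item if the instance has no solution, then $D_{ST}\le2k-1$;
\item if the instance has a solution, then $D_{ST}\ge4k-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Construction of the graph.}
A \emph{word} is a $k$-tuple whose $p$th entry is either a vector of $W_p$ or a blank $*$. We first define a graph $H$ with layers $L_0,\dots,L_k$. Layer $L_j$ uses all words whose set of blank positions is $\{j,j+1\}\cap\{1,\dots,k\}$. A vertex of $L_0$ or $L_k$ is just such a word. A vertex of an \emph{inner} layer $L_1,\dots,L_{k-1}$ is such a word together with an arbitrary \emph{label} $x\in\{1,\dots,\ell\}^{k-1}$.

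Two vertices in consecutive layers are adjacent if their words agree wherever neither is blank, and the relevant condition below holds.
\begin{itemize}
\item[(a)] For two inner vertices: their labels are equal.
\item[(b)] For $u\in L_0$ and a vertex with label $x$: for each $i<k$, all of $u_{i+1},\dots,u_k$ are $1$ in coordinate $x_i$.
\item[(c)] For $v\in L_k$ and a vertex with label $x$: for each $i<k$, all of $v_1,\dots,v_i$ are $1$ in coordinate $x_i$.
\end{itemize}
An edge between $L_{j-1}$ and $L_j$ is determined by a label and the $k-1$ entries outside position $j$. So $H$ can be built within the stated bounds.

To obtain $G$, delete the inner vertices at distance more than $k-1$ from $L_k$. Then attach a new pendant path with $k-1$ edges to each vertex of $L_k$. Let $S=L_0$ and let $T$ consist of all other vertices. In $G$, every vertex of $T$ is within distance $k-1$ of $L_k$, since a path of length at most $k-1$ to $L_k$ loses no vertex.

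\medskip
\textbf{Correctness of the construction.}
For $u\in L_0$, $v\in L_k$ and $1\le i<k$, call $(v_1,\dots,v_i,u_{i+1},\dots,u_k)$ the $i$th \emph{hybrid} of $u$ and $v$. Conditions (b) and (c) together say that, for each $i$, the coordinate $x_i$ is a common $1$-coordinate of the $i$th hybrid.

\smallskip
\emph{Case 1: There is no solution.}
Let $u\in L_0$ and $v\in L_k$. For each $i$, choose a common $1$-coordinate $x_i$ of their $i$th hybrid. In each layer take the word that agrees with $v$ to the left of the blanks and with $u$ to their right, using the label $x$ in the inner layers. These vertices form a path of length $k$ from $u$ to $v$, which survives in $G$. So $u$ is within distance $k$ of every vertex of $L_k$, and within distance $2k-1$ of every vertex of $T$.

\smallskip
\emph{Case 2: There is a solution $z=(z_1,\dots,z_k)$.}
Let $\alpha=(*,z_2,\dots,z_k)\in L_0$ and $\beta=(z_1,\dots,z_{k-1},*)\in L_k$. Consider any path $P$ from $\alpha$ to $\beta$ in $H$. Let $v$ be its first vertex in $L_k$, and let $u$ be its last vertex in $L_0$ before $v$. By (a), all vertices strictly between $u$ and $v$ have the same label. So by (b) and (c), no hybrid of $u$ and $v$ is a solution.

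Let $p$ be the last position where $u$ differs from $z$, and let $q$ be the first position where $v$ differs from $z$. A blank counts as a difference, so both exist. If $p<q$, the $p$th hybrid would be $z$. Hence $p\ge q$.

Along a path, an entry can change from one vector to another only by first becoming blank. So if $p>1$, the part of $P$ from $\alpha$ to $u$ visits $L_{p-1}$ or $L_p$ and returns to $L_0$. Its length is therefore at least $2(p-1)$, which is also true if $p=1$. Likewise, if $q<k$, the part from $v$ to $\beta$ visits $L_{q-1}$ or $L_q$, so in all cases its length is at least $2(k-q)$. The part from $u$ to $v$ has length at least $k$. In total, $P$ has length at least
\[
2(p-1)+k+2(k-q)\ge3k-2 .
\]
Deleting vertices and attaching pendant paths creates no shorter path. So in $G$, the far end of the pendant path at $\beta$ is at distance at least $(3k-2)+(k-1)=4k-3$ from $\alpha$.
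\end{proof}

\end{document}
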